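\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}[thm]{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Quantum dilogarithm identities]{Quantum dilogarithm identities from the universal R-matrix: all affine types and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sugawara proved four quantum dilogarithm identities of Dimofte, Gukov and Soibelman by projecting the product formula for the universal R-matrix to a quantum torus. We compute this projection for every affine type, twisted or untwisted, every orientation of the Dynkin diagram and every convex order. More generally, for every symmetrizable Kac--Moody algebra we show that the factor of a real or isotropic root is sent either to $1$ or to an explicit finite product of quantum dilogarithms. For acyclic orientations this range is optimal, because no other nontrivial factor is such a product.
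\end{abstract}

\maketitle

\section{Introduction}

Dimofte, Gukov and Soibelman \cite{DGS} predicted four wall-crossing identities. Each equates a finite product of quantum dilogarithms
\begin{equation}\label{eq:E}
\E_q(x):=\prod_{k\ge0}\frac1{1+q^{2k+1}x}=\exp\sum_{m\ge1}\frac{(-1)^{m-1}x^m}{m(q^m-q^{-m})}
\end{equation}
with an infinite one. Sugawara \cite{Su} proved them by degenerating Ito's product formula \cite{Ito2} for the quasi-universal R-matrix $\Theta$. He computes all root vectors for one quiver and two opposite convex orders in each of the types $A_1^{(1)}$, $A_2^{(1)}$, $A_3^{(1)}$, $D_4^{(1)}$. In this paper we determine the degeneration for all affine quivers and all convex orders, and we extend the answer to Kac--Moody algebras.

Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra with simple roots $\alpha_0,\dots,\alpha_\ell$, root lattice $Q$ and invariant form $(\alpha_i,\alpha_j)=d_ia_{ij}$, where $d_i\in\Z_{>0}$. An orientation $B$ of the Dynkin diagram defines a skew-symmetric form on $Q$: we put $\{\alpha_i,\alpha_j\}=(\alpha_i,\alpha_j)$ if $i\to j$, and $\{\alpha_i,\alpha_j\}=0$ if $i,j$ are not adjacent. Our identities hold in the algebra of formal series over $\Q(q)$ in symbols $y^\mu$ $(\mu\in Q_+)$ with
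\[
y^\mu y^\nu=q^{\{\mu,\nu\}}y^{\mu+\nu}.
\]
For a positive real root $\beta$, put $d_\beta=(\beta,\beta)/2$, $q_\beta=q^{d_\beta}$ and $\E[\beta]=\E_{q_\beta}(y^\beta)$. Let $\Phi$ be the set of positive roots which are indivisible in $Q$.

Suppose that $\mathfrak g$ is affine with null root $\delta=\sum\delta_i\alpha_i$. Put $d=\gcd_i(\delta_id_i)$ and $v=q^d$, and define $\E[\delta]=\G(y^\delta)$, where
\begin{equation}\label{eq:G}
\G(x):=\begin{cases}
\prod_{k=1}^{\ell}\E_{v^{\ell+1}}(-v^{\ell+1-2k}x)^{-1}&\text{if $B$ is an oriented cycle},\\[2pt]
\E_v(-vx)^{-1}\,\E_v(x)\,\E_v(-v^{-1}x)^{-1}&\text{in type }A_{2\ell}^{(2)},\\[2pt]
\E_v(-vx)^{-1}\,\E_v(-v^{-1}x)^{-1}&\text{otherwise}.
\end{cases}
\end{equation}
Given a convex order $\prec$ on $\Phi$, call $\alpha\in\Phi$ \textbf{admissible} if all pairs $\gamma\prec\gamma'$ in $\Phi$ with $\alpha\in\R_{>0}\gamma+\R_{>0}\gamma'$ satisfy
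\[
\{\gamma,\gamma'\}>0\quad(\alpha\text{ real}),\qquad \{\gamma,\gamma'\}\ge0\quad(\alpha=\delta).
\]
We prove that the factor of $\Theta$ attached to $\alpha$ degenerates to $\E[\alpha]$ if $\alpha$ is admissible, and to $1$ otherwise. In particular, if every arrow $i\to j$ has $i<j$, then every convex order gives an identity
\begin{equation}\label{eq:main}
\E[\alpha_\ell]\cdots\E[\alpha_1]\E[\alpha_0]=\prod^{\succ}_{\alpha\text{ admissible}}\E[\alpha],
\end{equation}
where larger roots stand to the left. The identities of \cite{Su} are four instances of \eqref{eq:main}. Formula \eqref{eq:G} accounts for the observation in \cite{Su} that they share one imaginary factor.

For general $\mathfrak g$, an isotropic root $\alpha\in\Phi$ is conjugate under the Weyl group to the null root $\delta_J$ of a unique affine subdiagram $J$ \cite[Chap.~5]{Kac}. We put $\E[\alpha]=\G(y^\alpha)$, with $\G$ taken for $J$. We prove, for every orientation and convex order, that the factor of a real or isotropic root $\alpha$ degenerates to $1$ or to $\E[\alpha]$. For acyclic orientations we show that no other nontrivial factor is a finite product of quantum dilogarithms. Roots of negative norm are not treated when $B$ has oriented cycles.

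Parts of this picture were known. For simply-laced acyclic affine quivers and orders given by a central charge, \eqref{eq:main} can be read off from Reineke's Harder--Narasimhan identity \cite{Re} (see also \cite{Ke}) and the classification of representations \cite{DR}. Reading and Stella \cite{RS} described the classical cluster scattering diagrams of acyclic affine type, which correspond to the limit $q\to1$ of \eqref{eq:main}. Admissibility is a form of their wall inequalities, and we follow them in using shards. Nakanishi \cite{Na} gave the two quantum identities of affine rank two. For the oriented cycle and one convex order, Meneghelli and Teschner \cite[\S6.2]{MT} computed the images of the root vectors. To our knowledge, the quantum identities for non-simply-laced affine types of rank greater than two are new. So is the treatment of all orientations and all convex orders, in affine and in indefinite type.

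In Section \ref{sec:2} we set up the product formula and its projection. In Section \ref{sec:3} we compute the images of real root vectors by reduction to rank two, and we reduce isotropic roots to null roots. In Section \ref{sec:4} we treat roots of negative norm, and we prove \eqref{eq:G} and the admissibility criterion. In Section \ref{sec:5} we write down an identity in closed form for each acyclic affine quiver and collect the results as Main Theorem \ref{thm:main}.

\section{Product formula for the quasi-universal R-matrix}\label{sec:2}

Here and in Section \ref{sec:3}, $\mathfrak g$ and $B$ are arbitrary.

\subsection{The quantum algebra and its braid group action}

We use the conventions of \cite[\S2]{Su} for $U_q(\mathfrak g)$, its generators $E_i,F_i,K_\mu$ and its subalgebras $U^\pm$, and we write $q_i=q^{d_i}$. For $X,Y$ of weights $\mu,\nu$, let $(\ad X)Y=[X,Y]_q=XY-q^{(\mu,\nu)}YX$. If $\mu$ is a real root, let $(\ad X)^{(m)}=(\ad X)^m/[m]_{q_\mu}!$.

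Let $\Omega$ be the anti-involution which exchanges $E_i$ and $F_i$ and inverts $q$ and $K_\mu$. Let $\Psi$ be the $\Q(q)$-linear anti-involution which fixes $E_i,F_i$ and inverts $K_\mu$. Lusztig's automorphisms $T_i$ commute with $\Omega$, preserve $q$-brackets, and satisfy
\[
T_iE_i=-F_iK_i,\qquad T_iK_\mu=K_{s_i\mu},\qquad T_iE_j=(\ad E_i)^{(-a_{ij})}E_j\quad(j\ne i).
\]
We let $T_i$ and $\Psi$ act diagonally on tensors.

The quasi-universal R-matrix $\Theta\in\prod_{\mu\in Q_+}U^+_\mu\otimes U^-_{-\mu}$ is the canonical element of the Drinfeld pairing. It is fixed by $\Psi$. Its components supported on a subdiagram form the element $\Theta$ of that subdiagram. For the single vertex $i$ this element is
\[
\Theta_i=\E_{q_i}\bigl(-(q_i-q_i^{-1})^2E_i\otimes F_i\bigr).
\]
We need the following facts \cite[3.1.6, 37.2, 38.1, 38.2]{Lus}. For the first, see also \cite[\S5]{Ta}.
\begin{enumerate}
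\item[(L1)] The components of $\Theta_i^{-1}\Theta$ lie in $(U^+\cap T_i^{-1}U^+)\otimes(U^-\cap T_i^{-1}U^-)$, and $T_i(\Theta_i^{-1}\Theta)=\Theta\Theta_i^{-1}$.
\item[(L2)] The algebra $U^+\cap T_iU^+$ is generated by the elements $E_{j,m}=(\ad E_i)^{(m)}E_j$ with $j\neq i$ and $0\le m\le-a_{ij}$. Moreover $T_i\Psi E_{j,m}=E_{j,-a_{ij}-m}$.
\item[(L3)] Every element of $U^+\cap T_iU^+\cap T_i^{-1}U^+$ commutes with $F_i$.
\end{enumerate}

\begin{lem}\label{lem:low}
Let $0\ne X\in U^+_\mu\cap T_iU^+\cap T_i^{-1}U^+$ and $a=-(\alpha_i,\mu)/d_i$. Then $a\ge0$, $(\ad E_i)^{a+1}X=0$ and $T_iX=(\ad E_i)^{(a)}X$.
\end{lem}

\begin{proof}
Consider the adjoint action of the $i$-th copy of $U_q(\mathfrak{sl}_2)$. By (L3), $X$ is a lowest weight vector. By (L2) and the Serre relations, a power of $\ad E_i$ kills $X$. Hence $X$ generates a simple module $V$ of dimension $a+1$.

For an integrable module $M$, the action map $V\otimes M\to M$ is $U_q(\mathfrak{sl}_2)$-linear, so it commutes with the braid operators of these modules. The braid operator of $V\otimes M$ is the tensor product of the braid operators, preceded by a series in $F_i\otimes E_i$ which fixes each $X\otimes z$ \cite[5.3.4]{Lus}. The braid operator of $V$ sends $X$ to $(\ad E_i)^{(a)}X$ \cite[5.2.2]{Lus}. Thus $T_iX$ and $(\ad E_i)^{(a)}X$ agree on all integrable modules, and they are equal by \cite[3.5.4]{Lus}.
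\end{proof}

\subsection{Factorization by linear forms and by convex orders}

We use the formalism of \cite{KS,Br}. Let $\theta:Q\to\R$ be linear. By induction on height, every $Q_+$-graded series $X$ with constant term $1$ has a unique factorization
\[
X=X^\theta_+X^\theta_0X^\theta_-
\]
into series with constant term $1$, such that $\theta$ is respectively positive, zero and negative on their nonzero weights. The factors lie in every closed graded subalgebra containing $X$. The factorization commutes with restriction to a subdiagram.

If $\theta(\alpha_i)<0$, then
\begin{equation}\label{eq:refl}
\Theta_0^\theta=T_i\Theta_0^{\theta s_i},\qquad \Theta_-^\theta=(T_i\Theta_-^{\theta s_i})\,\Theta_i .
\end{equation}
Indeed, the factors of $\Theta_i^{-1}\Theta$ for $\theta s_i$ are $\Theta_i^{-1}\Theta_+^{\theta s_i}$, $\Theta_0^{\theta s_i}$ and $\Theta_-^{\theta s_i}$. By (L1), $T_i$ carries them to the factors of $\Theta\Theta_i^{-1}$ for $\theta$. It follows also that $\Theta_0^\theta=T_i^{-1}\Theta_0^{\theta s_i}$ if $\theta(\alpha_i)>0$.

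We call $\theta$ \textbf{generic for} a rational subspace $V$ if $\ker\theta\cap Q=V\cap Q$. Generic for a vector $\alpha$ means generic for $\R\alpha$.

\begin{lem}\label{lem:nonroot}
If $\alpha\in Q_+$ is indivisible and not a root, and $\theta$ is generic for $\alpha$, then $\Theta_0^\theta=1$.
\end{lem}

\begin{proof}
Suppose $(\alpha,\alpha_i)>0$ for some $i$. Then $\Theta_0^{\theta s_i}=1$, either by induction on height or because $\R s_i\alpha\cap Q_+=0$. Now apply \eqref{eq:refl}.

Otherwise the support of $\alpha$ is disconnected \cite[Theorem 5.4]{Kac}. The restriction of $\Theta$ to this support is a product of two series whose components commute, and $\theta$ vanishes on no nonzero weight of either series.
\end{proof}

Following \cite{TW}, we call a total order $\prec$ on $\Phi$ \textbf{convex} if the cones spanned by any initial segment and by its complement meet only in $0$. If linear forms $\theta_1,\theta_2,\dots$ span the dual space, then comparing the sequences $(\theta_k(\gamma)/\hgt\gamma)_k$ lexicographically gives a convex order. We say that this order \emph{begins with} $\theta_1,\theta_2,\dots$. Ito's orders \cite{Ito1}, with the multiples of $\delta$ merged, are convex in this sense, since the biconvex sets in his classification are cut out by lexicographic linear inequalities.

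\begin{prop}\label{prop:prod}
For each convex order there is a unique factorization $\Theta=\prod^\succ_{\alpha\in\Phi}\Theta_\alpha$ in which the weights of $\Theta_\alpha-1$ are positive multiples of $\alpha$.

Suppose that, among the roots of height at most $N$, those with $\theta<0$ precede those with $\theta=0$, and these precede those with $\theta>0$. Then, up to height $N$, the three corresponding subproducts are $\Theta_-^\theta$, $\Theta_0^\theta$ and $\Theta_+^\theta$. For every $\alpha\in\Phi$ and $N\ge\hgt\alpha$, some such $\theta$ is generic for $\alpha$.
\end{prop}

\begin{proof}
Uniqueness follows by induction on height, so we may discard all weights of height greater than $N$. Let $\gamma_1\prec\dots\prec\gamma_r$ be the remaining elements of $\Phi$. By convexity, for $0\le k\le r$ there is a form $\theta_k$ which is negative on $\gamma_1,\dots,\gamma_k$ and positive on the others. After a perturbation, the broken line $\theta_0\theta_1\cdots\theta_r$ meets the rational hyperplanes one at a time.

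Along this line $\Theta^\theta_-$ changes from $1$ to $\Theta$. It changes only when $\theta$ crosses a hyperplane $\mu^\perp$ with $\mu\in Q_+$ of height at most $N$. There it is multiplied on the left by $(\Theta_0^\theta)^{\pm1}$, with exponent $+1$ if $\theta(\mu)$ decreases. By Lemma \ref{lem:nonroot}, the only crossing on the $k$-th segment which contributes is that of $\gamma_k^\perp$. This proves existence and the last assertion. The assertion on subproducts follows from the uniqueness of the factorization for $\theta$.
\end{proof}

By uniqueness, in untwisted affine type these are the factors of Ito's formula \cite[\S2.4]{Su}, with all imaginary factors multiplied together to form $\Theta_\delta$.

\subsection{Projection onto the quantum torus}

Put $\eu\mu\nu=\frac12\bigl((\mu,\nu)-\{\mu,\nu\}\bigr)$. Then
\[
(\mu,\nu)=\eu\mu\nu+\eu\nu\mu,\qquad\{\mu,\nu\}=\eu\nu\mu-\eu\mu\nu .
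\]
This form pairs $Q$ integrally, on either side, with the coroot lattice $Q^\vee=\bigoplus\Z\alpha_i/d_i$. In particular
\begin{equation}\label{eq:div}
\eu\beta Q\subset d_\beta\Z,\qquad\eu Q\beta\subset d_\beta\Z\qquad\text{for every real root }\beta .
\end{equation}

Consider the algebra with basis $e^\mu$ and product $e^\mu e^\nu=q^{-\eu\mu\nu}e^{\mu+\nu}$. In it we have $[e^\mu,e^\nu]_q=(q^{-\eu\mu\nu}-q^{\eu\mu\nu})e^{\mu+\nu}$. For a real root $\gamma$ this gives
\begin{equation}\label{eq:binom}
\Bigl(\ad\frac{e^\gamma}{q_\gamma-q_\gamma^{-1}}\Bigr)^{(m)}e^\mu=\qbin hm_{q_\gamma}e^{\mu+m\gamma},\qquad h=-\frac{\eu\gamma\mu}{d_\gamma}.
\end{equation}
The binomial vanishes exactly when $0\le h<m$. Hence $\pi^+(E_i)=e^{\alpha_i}/(q_i-q_i^{-1})$ respects the Serre relations and defines a homomorphism on $U^+$.

If $\pi^+X=xe^\mu$ and $\pi^+X'=x'e^\mu$, put
\[
\pi(X\otimes\Omega X')=x\,\overline{x'}\,y^\mu,
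\]
where the bar inverts $q$. Then $\pi$ is an algebra homomorphism. It is the projection of \cite[\S4]{Su}, and $\pi\Theta_i=\E[\alpha_i]$. We write $Z=\pi\Theta$ and $Z_\alpha=\pi\Theta_\alpha$, and note that $Z_0^\theta=\pi\Theta_0^\theta$.

Applying $\Psi$ reverses all products, which gives the following symmetry.
\begin{enumerate}
\item[(S)] If $B$ is reversed and $\theta$ is replaced by $-\theta$, then the coefficients of $Z_0^\theta$ are unchanged, and those of $Z^\theta_+$ and $Z^\theta_-$ are exchanged.
\end{enumerate}

\section{Images of real and isotropic root vectors}\label{sec:3}

Let $\Phi_0=\{\alpha\in\Phi\mid(\alpha,\alpha)\ge0\}$.

\subsection{Planes cutting a root}

A two-dimensional subspace $P$ \textbf{cuts} $\alpha\in\Phi_0$ if $\alpha$ lies in the open cone spanned by two distinct elements of $\Phi\cap P$. The \textbf{regions} of $\alpha$ are the components of the complement in $\alpha^\perp$ of the subspaces $P^\perp$, where $P$ cuts $\alpha$. For real roots these are Reading's shards. Compare \cite{DST}, where shards are related to products of reflection functors and their inverses.

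\begin{lem}\label{lem:cut}
Let $\alpha\in\Phi_0$.
\begin{enumerate}
\item Only finitely many planes cut $\alpha$.
\item If $P$ cuts $\alpha$ and $(\alpha,P)\ne0$, then there is a real root $\gamma\in\Phi\cap P$, not cut by $P$, with $(\alpha,\gamma)>0$ and $s_\gamma\alpha\in\Phi$.
\item For $\theta$ generic for $\alpha$, the series $\Theta_0^\theta$ depends only on the region containing $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on height. No plane cuts a simple root $\alpha_i$, and in that case $\Theta_0^\theta=\Theta_i$.

Suppose $(\alpha,\alpha_i)\le0$ for all $i$. Then $\alpha=\delta_J$ for an affine subdiagram $J$, and we may restrict to $J$. The cutting planes are spanned by $\delta_J$ and a real root of $J$. They are finite in number and orthogonal to $\alpha$, which gives (1) and (2). Two forms in one region have the same signs on all roots of $J$, so (3) follows from Proposition \ref{prop:prod}.

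In the remaining case $\alpha$ is not simple and $(\alpha,\alpha_i)>0$ for some $i$. The plane through $\alpha_i$ and $s_i\alpha$ cuts $\alpha$, and (2) holds for it with $\gamma=\alpha_i$. For any other plane $P\ni\alpha$, the reflection $s_i$ maps $\Phi\cap P$ bijectively onto $\Phi\cap s_iP$. So (1) and (2) follow from the same statements for $s_i\alpha$. If $\theta,\theta'$ lie in one region of $\alpha$, they have the same sign on $\alpha_i$, and $\theta s_i,\theta's_i$ lie in one region of $s_i\alpha$. Thus \eqref{eq:refl} gives (3).
\end{proof}

A convex order determines a region of $\alpha$: in each cutting plane, $\theta$ is to be negative on the roots preceding $\alpha$. By Proposition \ref{prop:prod} and Lemma \ref{lem:cut}, $\Theta_\alpha=\Theta_0^\theta$ for generic $\theta$ in this region.

The next lemma says that, near a generic point of $P^\perp$, a real root not cut by $P$ behaves like a simple root.

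\begin{lem}\label{lem:local}
Let $\theta_0$ be generic for a plane $P$, and let $\gamma\in\Phi\cap P$ be a real root not cut by $P$. There are an index $i$ and a product $T$ of automorphisms $T_j^{\pm1}$ such that $E_\gamma:=TE_i\in U^+_\gamma$ and $\tau_\gamma:=TT_iT^{-1}$ have the following properties for $\theta$ near $\theta_0$.
\begin{enumerate}
\item If $\theta$ is generic for $\gamma$, then $\Theta_0^\theta=T\Theta_i$.
\item If $\theta(\gamma)<0$, then $\Theta_0^\theta=\tau_\gamma\Theta_0^{\theta s_\gamma}$.
\item Let $\theta$ be generic for a root $\alpha'\in\Phi_0\cap P$, $\alpha'\neq\gamma$, which is not cut by $P$. Then the component of weight $\mu$ of $\Theta_0^\theta$ is a sum of tensors $X\otimes\Omega X'$, where $X$ and $X'$ lie in $U_\mu^+$ and both satisfy
\[
[X,\Omega E_\gamma]=0,\quad(\ad E_\gamma)^{a+1}X=0,\quad\tau_\gamma X=(\ad E_\gamma)^{(a)}X,
\]
with $a=-(\gamma,\mu)/d_\gamma$.
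\end{enumerate}
\end{lem}

\begin{proof}
If $\gamma=\alpha_i$, take $T=1$. Then (1) is clear and (2) is \eqref{eq:refl}. In (3), the point $\theta_0$ lies inside a region of $\alpha'$, so $\Theta_0^\theta$ does not depend on the sign of $\theta(\alpha_i)$. By \eqref{eq:refl}, we can therefore take $X,X'$ in $U^+\cap T_iU^+\cap T_i^{-1}U^+$. Now apply (L3) and Lemma \ref{lem:low}.

If $\gamma$ is not simple, choose $j$ with $(\gamma,\alpha_j)>0$. The plane through $\gamma$ and $\alpha_j$ cuts $\gamma$, so $\alpha_j\notin P$. Both $\theta$ and $\theta s_\gamma$ are near $\theta_0$, so they have the same nonzero sign on $\alpha_j$. By \eqref{eq:refl}, a single automorphism $T_j^{\pm1}$ carries the assertions for $(\theta_0s_j,s_jP,s_j\gamma)$ to those for $(\theta_0,P,\gamma)$. We conclude by induction on the height of $\gamma$.
\end{proof}

\subsection{Real roots}

\begin{thm}\label{thm:real}
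Let $\theta$ be generic for a positive real root $\alpha$, and let $D$ be its region. Then $Z_0^\theta$ is $1$ or $\E[\alpha]$. In the second case the following hold.
\begin{enumerate}
\item The form $\{\alpha,\cdot\}$ lies in $D$.
\item Let $\theta_0$ be a generic point of a facet of $D$, lying in $P^\perp$. Then $\Phi\cap P$ lies in the cone of two real roots $\gamma_1,\gamma_2\in\Phi\cap P$ with $\alpha\in\Z_{>0}\gamma_1+\Z_{>0}\gamma_2$ and $\{\gamma_1,\gamma_2\}\ne0$. For $\theta'$ near $\theta_0$ and generic for $\gamma_k$, we have $Z_0^{\theta'}\neq1$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on height, the case of a simple root being clear. If $\alpha$ is not simple, some plane cuts it, so $D$ has a facet. Take any facet, and let $P$ and $\theta_0$ be as in (2). By Lemma \ref{lem:cut}(3) we may assume that $\theta$ is near $\theta_0$.

At most two elements of $\Phi\cap P$ lie on the boundary of the cone which this set spans. Apply Lemma \ref{lem:cut}(2) repeatedly, lowering $\alpha$ until $P$ no longer cuts it. We find that there are two boundary roots $\gamma_1,\gamma_2$, that both are real with $(\gamma_1,\gamma_2)<0$, and that $\alpha=\beta_r$ for some $r\ge2$, where
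\[
\beta_k=s_{\gamma_1}s_{\gamma_2}\cdots s_{\gamma_{k-1}}(\gamma_k)
\]
and the indices of $\gamma$ are read modulo $2$. Each reflection in the expression for $\beta_r$ raises the height. Hence $\alpha\in\Z_{>0}\gamma_1+\Z_{>0}\gamma_2$, and $r$ is smaller than the order of $s_{\gamma_1}s_{\gamma_2}$.

By (S) we may assume $\theta(\gamma_1)<0$. A form which is generic for a root cut by $P$ has opposite signs on $\gamma_1$ and $\gamma_2$. So Lemma \ref{lem:local}(2) applies $r-1$ times, and gives
\[
\Theta_0^\theta=\E_{q_\alpha}(X_r\otimes\Omega X_r),\qquad X_k:=(q_{\beta_k}-q_{\beta_k}^{-1})\,\tau_{\gamma_1}\cdots\tau_{\gamma_{k-1}}E_{\gamma_k}.
\]
By Lemma \ref{lem:local}(1) and (3), the elements $E_{\gamma_k},\Omega E_{\gamma_k},K_{\gamma_k}^{\pm1}$ satisfy the defining relations of a quantum enveloping algebra of rank two. The $\tau_{\gamma_k}$ act on them as its braid automorphisms. Therefore $X_1,\dots,X_{r+1}$ are polynomials in $E_{\gamma_1}$ and $E_{\gamma_2}$.

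Write $\pi^+E_{\gamma_k}=u_ke^{\gamma_k}/(q_{\gamma_k}-q_{\gamma_k}^{-1})$. By induction, $u_k\bar u_k\in\{0,1\}$. If $u_1u_2=0$, then $\pi^+X_r=0$ and $Z_0^\theta=1$. Otherwise the scalars $u_k$ cancel in $\pi(X_r\otimes\Omega X_r)$, and we may compute as if $u_1=u_2=1$.

Put $\pi^+X_k=x_ke^{\beta_k}$, so that $x_1=1$. Let $h=-\eu{\gamma_1}{\gamma_2}/d_{\gamma_1}$ and $a=-(\gamma_1,\gamma_2)/d_{\gamma_1}$. By \eqref{eq:binom}, the Serre relation forces $0\le h\le a$, and $x_2=\qbin ha_{q_{\gamma_1}}$. Thus $x_2=1$ if $\eu{\gamma_2}{\gamma_1}=0$, and $x_2=0$ otherwise.

To pass to larger $k$ we use a three-term relation. In any quantum enveloping algebra, for $b=-a_{ji}>0$, the $q$-binomial theorem gives
\[
[T_i^{-1}E_i,T_jE_i]_q=K_i^{-1}[T_jE_i,F_i]=q_j^{b(b-1)/2}\,\frac{(q_j-q_j^{-1})^b}{q_i-q_i^{-1}}\,E_j^b .
\]
Take this relation in our rank two algebra, with $E_j=E_{\gamma_k}$, and apply $\pi^+\tau_{\gamma_1}\cdots\tau_{\gamma_{k-1}}$. For $2\le k\le r$ we get
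\begin{equation}\label{eq:three}
(q^{-m}-q^m)\,x_{k-1}x_{k+1}=(q_{\beta_{k-1}}-q_{\beta_{k-1}}^{-1})\,x_k^{b},
\end{equation}
where $\beta_{k-1}+\beta_{k+1}=b\beta_k$ and $m=\eu{\beta_{k-1}}{\beta_{k+1}}$. If $x_2=0$, then \eqref{eq:three} gives $x_2=\dots=x_r=0$, and so $Z_0^\theta=1$.

Suppose now that $\eu{\gamma_2}{\gamma_1}=0$. Then $\eu{\beta_1}{\beta_2}=0$. Since $(\beta_{k-1},\beta_k)=bd_{\beta_k}$, we have
\[
\eu{\beta_k}{\beta_{k+1}}=bd_{\beta_k}-\eu{\beta_k}{\beta_{k-1}}=\eu{\beta_{k-1}}{\beta_k},
\]
so all these numbers vanish. Hence $m=-d_{\beta_{k-1}}$, and \eqref{eq:three} reads $x_{k-1}x_{k+1}=x_k^b$. Therefore $x_r=1$ and $Z_0^\theta=\E[\alpha]$.

In this case $\{\gamma_1,\gamma_2\}=-(\gamma_1,\gamma_2)>0$, which completes (2). It also shows that $\{\alpha,\gamma_1\}$ is negative, as is $\theta(\gamma_1)$. The facet was arbitrary, so $\{\alpha,\cdot\}$ satisfies all the strict inequalities defining $D$.
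\end{proof}

\subsection{Isotropic roots}

\begin{thm}\label{thm:iso}
Let $\alpha\in\Phi$ be conjugate to $\delta_J$, and let $\theta$ be generic for $\alpha$. Then either $Z_0^\theta=1$, or there is a form $\theta'$ generic for $\delta_J$ such that $Z_0^\theta$ is obtained from $Z_0^{\theta'}$ by substituting $y^\alpha$ for $y^{\delta_J}$.
\end{thm}

\begin{proof}
We use induction on height. If $\alpha\ne\delta_J$, then $(\alpha,\alpha_i)>0$ for some $i$, and $\alpha_i$ has constant sign on the region $D$ of $\theta$. So $D$ is not invariant under translation by the line $\R(\alpha,\cdot)\subset\alpha^\perp$. Hence some facet of $D$ lies in a subspace $P^\perp$ with $(\alpha,P)\ne0$. Move $\theta$ near a generic point of this facet.

Take $\gamma$ as in Lemma \ref{lem:cut}(2), and put $\alpha'=s_\gamma\alpha=\alpha-a\gamma$, where $a>0$. The plane $P$ does not cut $\alpha'$. Otherwise the same lemma would give a third isotropic element of $\Phi\cap P$, of still smaller height, whereas $P$ has only two isotropic lines.

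By (S) we may assume $\theta(\gamma)<0$. Then $\Theta_0^\theta=\tau_\gamma\Theta_0^{\theta s_\gamma}$, and $\theta s_\gamma$ is generic for $\alpha'$. Write $\pi^+E_\gamma=ue^\gamma/(q_\gamma-q_\gamma^{-1})$ and $h=-\eu\gamma{\alpha'}/d_\gamma$. By Lemma \ref{lem:local}(3) and \eqref{eq:binom}, the coefficient of $y^{m\alpha}$ in $Z_0^\theta$ is the coefficient of $y^{m\alpha'}$ in $Z_0^{\theta s_\gamma}$ multiplied by
\[
(u\bar u)^{ma}\qbin{mh}{ma}_{q_\gamma}^2 .
\]
Suppose that this product is nonzero for some $m\ge1$. Then $u\bar u=1$ by Theorem \ref{thm:real}. Moreover, some $X$ of weight $m\alpha'$ satisfies $\pi^+X\ne0$ and $(\ad E_\gamma)^{ma+1}X=0$, so $0\le h\le a$ by \eqref{eq:binom}. The binomial is nonzero, so $h=a$. The multiplier is then $1$ for every $m$, and the induction hypothesis applies to $\alpha'$.
\end{proof}

\section{Construction of the identities}\label{sec:4}

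\subsection{Acyclic orientations}

In this subsection $B$ is acyclic. We number the vertices so that $i\to j$ implies $i<j$.

\begin{lem}\label{lem:acyc}
\begin{enumerate}
\item $Z=\E[\alpha_\ell]\cdots\E[\alpha_0]$.
\item If $i$ is a sink and $\theta(\alpha_i)>0$, then no weight of $Z_0^\theta$ involves $\alpha_i$.
\item Let $i$ be a sink with $\theta(\alpha_i)<0$. Let $B'$ be obtained by reversing the arrows at $i$, and let $\tilde Z$ be its series. Then $s_i$ carries the forms of $B'$ to those of $B$, and, with $s_iy^\mu:=y^{s_i\mu}$,
\[
Z_0^\theta=s_i\tilde Z_0^{\theta s_i},\qquad Z_-^\theta=(s_i\tilde Z_-^{\theta s_i})\,\E[\alpha_i].
\]
\end{enumerate}
\end{lem}

\begin{proof}
For the source $i=0$, \eqref{eq:binom} gives $\pi^+E_{j,m}=0$ when $m>0$. By (L1) and (L2), no weight of $Z\,\E[\alpha_0]^{-1}$ involves $\alpha_0$. So this series is the series $Z$ of the subdiagram $\{1,\dots,\ell\}$, and (1) follows by induction. In (1) the factor of any sink can be moved to the far left, which gives (2).

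In (3), the assertion on forms is checked on simple roots. Let $a=-a_{ij}$. By \eqref{eq:binom}, the coefficients of $\pi^+_{B'}\Psi E_{j,m}$ and $\pi_B^+E_{j,a-m}$ both equal $\qbin am_{q_i}/(q_j-q_j^{-1})$. By (L2), $\pi_B^+T_i=s_i\pi_{B'}^+$ on $U^+\cap T_i^{-1}U^+$. Now apply $\pi$ to \eqref{eq:refl}.
\end{proof}

The next lemma is Reineke's counting argument \cite{Re}, applied to species.

\begin{lem}\label{lem:count}
For every $\theta$, the coefficient of $y^\mu$ in $Z_0^\theta$ is either zero or has leading term $q^{-\eu\mu\mu}$ as $q\to\infty$. The set of $\mu$ for which it is nonzero is closed under addition.
\end{lem}

\begin{proof}
Let $\F$ be a finite field, and specialize $q$ to $|\F|^{1/2}$. Form a species \cite{DR} by placing the extension of $\F$ of degree $d_i$ at the vertex $i$, and the extension of degree $|(\alpha_i,\alpha_j)|$ on the edge $ij$. Direct it so that its Euler form over $\F$ is $\eu\cdot\cdot$. For a class $\mathcal X$ of representations, put
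\[
Z(\mathcal X)=\sum_{M\in\mathcal X/\cong}\frac{q^{\eu{\dim M}{\dim M}}}{|\mathrm{Aut}\,M|}\,y^{\dim M}.
\]
The representations of dimension vector $\mu$ form an $\F$-vector space $V_\mu$ of dimension $\sum_{i\to j}|(\alpha_i,\alpha_j)|\mu_i\mu_j$. Since $\E_q(x)=\sum_mq^{m^2}x^m/|GL_m(\F)|$, Lemma \ref{lem:acyc}(1) shows that $Z$ is the series of the class of all representations.

Define three classes. Let $\mathcal T$ consist of the $M$ whose nonzero quotients all have $\theta<0$. Let $\mathcal F$ consist of the $M$ whose nonzero subobjects all have $\theta>0$. Let $\mathcal S$ consist of the $M$ with $\theta(M)=0$ whose subobjects all have $\theta\ge0$. Every representation has a unique filtration whose subquotients, from the bottom, lie in $\mathcal T,\mathcal S,\mathcal F$. Riedtmann's formula
\[
\sum_M\frac{\#\{N\subset M\mid N\cong M',\ M/N\cong M''\}}{|\mathrm{Aut}\,M|}=\frac{q^{-2\eu{\dim M''}{\dim M'}}}{|\mathrm{Aut}\,M'|\,|\mathrm{Aut}\,M''|}
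\]
therefore gives $Z=Z(\mathcal F)Z(\mathcal S)Z(\mathcal T)$. Hence $Z_0^\theta=Z(\mathcal S)$.

Suppose that the coefficient of $y^\mu$ is nonzero. Then $\mathcal S$ meets $V_\mu$ for every large $\F$. Semistability is a Zariski open condition \cite{Ki}, and it is unaffected by extension of the ground field. So the proportion of semistable points of $V_\mu$ tends to $1$ along the extensions of $\F$ of degree prime to all nonzero $(\alpha_i,\alpha_j)$. These extensions yield species of the same type. Thus the coefficient has the same leading term as in $Z$, which is $q^{-\eu\mu\mu}$. The last assertion holds because $\mathcal S$ is closed under direct sums.
\end{proof}

Fix a convex order and expand the coefficient of $y^\nu$ in $Z=\prod^\succ Z_\gamma$. The terms are indexed by decompositions $\nu=\nu_1+\dots+\nu_r$ with $\nu_k\in\Z_{>0}\gamma_k$ and $\gamma_1\prec\dots\prec\gamma_r$. By Proposition \ref{prop:prod} and Lemma \ref{lem:count}, a nonzero term has leading coefficient $1$ and degree
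\[
-\eu\nu\nu+2\sum_{j<k}\eu{\nu_j}{\nu_k}.
\]
Leading terms cannot cancel, and the sum has degree $-\eu\nu\nu$. Taking $r=2$ we obtain
\begin{equation}\label{eq:hom}
\eu\gamma{\gamma'}\le0\qquad\text{if }\gamma\prec\gamma',\ Z_\gamma\ne1,\ Z_{\gamma'}\ne1.
\end{equation}
It follows that every $\nu$ has a nonzero term with $\eu{\nu_j}{\nu_k}=0$ for all $j<k$.

\begin{lem}\label{lem:exist}
Let $\alpha\in\Phi$, and take an order which begins with $\{\alpha,\cdot\}$. Then $Z_\alpha\ne1$ in each of the following cases.
\begin{enumerate}
\item $(\alpha,\alpha_i)\le0$ for all $i$.
\item $\mathfrak g$ is affine, $\alpha$ is real, and $\{\cdot,\cdot\}$ vanishes on no plane cutting $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $Z_\alpha=1$. The term just found for $\nu=\alpha$ then has $r\ge2$. For $0<k<r$, put $\mu=\nu_1+\dots+\nu_k$ and $\mu'=\alpha-\mu$. The choice of order gives $\{\alpha,\mu\}\le0$, so
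\begin{equation}\label{eq:split}
0=\eu\mu{\mu'}\le\eu{\mu'}\mu .
\end{equation}

(1) Write $\alpha=\sum n_i\alpha_i$ and $\mu=\sum t_in_i\alpha_i$, with sums over the support of $\alpha$ and $0\le t_i\le1$. We use an identity due to Kac:
\[
(\mu,\mu')=\sum_it_i(1-t_i)n_i(\alpha,\alpha_i)+\sum_{i<j}(t_i-t_j)^2n_in_j(\alpha_i,\alpha_j).
\]
The support is connected, and the $t_i$ are not all equal because $\alpha$ is indivisible. Hence $(\mu,\mu')<0$, which contradicts \eqref{eq:split}.

(2) One of $\nu_1,\nu_r$ is a multiple of a real root $\gamma$. Choose $k$ so that this multiple is $\mu$ or $\mu'$. By \eqref{eq:split},
\[
\eu\mu\alpha=\eu\mu\mu\ge0,\qquad\eu{\mu'}\alpha\ge\eu{\mu'}{\mu'}\ge0 .
\]
The two left sides are multiples of $d_\alpha$ by \eqref{eq:div}, and their sum is $d_\alpha$. So one of them vanishes. The corresponding vector is a multiple of $\delta$, and $\{\alpha,\delta\}=2\eu\delta\alpha=0$. Then the plane through $\gamma$ and $\delta$ cuts $\alpha$, and $\{\cdot,\cdot\}$ vanishes on it. This is a contradiction.
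\end{proof}

\begin{thm}\label{thm:wild}
Let $B$ be acyclic. If $(\alpha,\alpha)<0$ and $Z_\alpha\ne1$, then $Z_\alpha$ is not a finite product of series $\E_{q^k}(cy^{m\alpha})^{\pm1}$ with $c\in\Q(q)$ and $k,m\ge1$. If $\mathfrak g$ is indecomposable of indefinite type, this case occurs for some $\alpha$ and some convex order.
\end{thm}

\begin{proof}
By \eqref{eq:E}, the degree in $q$ of the coefficient of $y^{r\alpha}$ in such a product is bounded above by a linear function of $r$. By Lemma \ref{lem:count}, the corresponding degree for $Z_\alpha$ equals $-r^2\eu\alpha\alpha$ for infinitely many $r$. This proves the first assertion.

In indefinite type some $\alpha\in\Phi$ satisfies $(\alpha,\alpha_i)<0$ for all $i$ \cite[Theorem 5.6]{Kac}. Lemma \ref{lem:exist}(1) applies to it.
\end{proof}

\subsection{Real roots in affine type}

From now on $\mathfrak g$ is affine. An orientation is then acyclic unless it is an oriented cycle of type $A_\ell^{(1)}$, $\ell\ge2$. In the cyclic case we put $n=\ell+1$ and label the vertices by $\Z/n\Z$, with arrows $k\to k+1$. The positive real roots are then the arcs $[a,b]=\alpha_a+\dots+\alpha_b$ of length not divisible by $n$, and $\{\delta,\cdot\}=0$.

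\begin{prop}\label{prop:affreal}
For every orientation, convex order and real root $\alpha\in\Phi$, we have $Z_\alpha=\E[\alpha]$ if $\alpha$ is admissible, and $Z_\alpha=1$ otherwise.
\end{prop}

\begin{proof}
Admissibility says exactly that the region determined by the order contains $\{\alpha,\cdot\}$. So it is necessary for $Z_\alpha\neq1$, by Theorem \ref{thm:real}.

Conversely, let $\alpha$ be admissible and $B$ acyclic. By Lemma \ref{lem:exist}(2), some region carries a nontrivial factor. By Theorem \ref{thm:real}, it is the region containing $\{\alpha,\cdot\}$, and the factor is $\E[\alpha]$.

For the oriented cycle, an arc of length greater than $n$ is cut by its plane through $\delta$, so it is not admissible. For a shorter arc, both admissibility and $Z_\alpha$ depend only on its support. Reversing an arrow outside the support returns us to the acyclic case.
\end{proof}

\subsection{The null root}

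For acyclic $B$, define $\beta_k^\pm=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ for $k\geq1$. Here $i_1,i_2,\dots$ is the periodic sequence $0,1,\dots,\ell,0,\dots$ for the sign $+$, and $\ell,\dots,1,0,\ell,\dots$ for the sign $-$. We use the following result of Dlab and Ringel \cite{DR}.
\begin{enumerate}
\item[(D1)] The $\beta_k^\pm$ are pairwise distinct, and they are exactly the positive roots $\gamma$ with $\pm\{\delta,\gamma\}>0$.
\end{enumerate}

\begin{thm}\label{thm:null}
For every orientation and convex order, $Z_\delta=\G(y^\delta)$ if $\delta$ is admissible, and $Z_\delta=1$ otherwise.
\end{thm}

We begin with a remark used for all orientations. Let two regions of $\delta$ share a facet lying in $P^\perp$, and let $\theta_0$ be a generic point of that facet. Choose $\theta_1$ with $\theta_1(\delta)=0$ and $\theta_1(P)\ne0$. Orders beginning with $\theta_0,\theta_1$ and with $\theta_0,-\theta_1$ determine the two regions. For both orders, Proposition \ref{prop:prod} gives
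\begin{equation}\label{eq:plane}
Z_0^{\theta_0}=\prod^\succ_{\gamma\in\Phi\cap P}Z_\gamma .
\end{equation}
If $\{\cdot,\cdot\}$ vanishes on $P$, these factors commute. By uniqueness, the two regions then have the same factor $Z_\delta$.

\begin{proof}[Proof for acyclic $B$]
Let $C\subset\delta^\perp$ be the open convex cone on which $\pm\theta(\beta_k^\pm)>0$ for all $k$. By (D1), $\delta$ is admissible exactly when its region lies in $C$.

\emph{Step 1: the factor is trivial outside $C$.} Let $\theta$ be generic for $\delta$ with $Z_0^\theta\ne1$. Since $\delta$ has full support, Lemma \ref{lem:acyc}(2) gives $\theta(\alpha_\ell)<0$. By Lemma \ref{lem:acyc}(3), the factor stays nontrivial after reflection at $\ell$. Repeating this gives $\theta(\beta_k^-)<0$ for all $k$. By (S), also $\theta(\beta_k^+)>0$ for all $k$.

\emph{Step 2: the factor is constant on $C$.} If $P^\perp$ meets $C$, then $\{\cdot,\cdot\}$ vanishes on $P$. By the remark above, all regions in $C$ have a common factor $G$. By Lemma \ref{lem:exist}(1) and Step 1, $G\ne1$.

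\emph{Step 3: reduction to rank two.} Apply \eqref{eq:plane} to a facet between a region inside $C$ and a region outside it. Then $\{\cdot,\cdot\}$ does not vanish on $P$. The rays of $\Phi\cap P$ lie on both sides of $\delta$ and accumulate only at $\delta$. So there are two extreme roots $\gamma_1,\gamma_2$, both real, which we number so that $\{\gamma_1,\gamma_2\}>0$.

For the order belonging to the outer region, $\gamma_2\prec\gamma_1$. No root strictly between them is admissible, so Proposition \ref{prop:affreal} and Step 1 give $Z_0^{\theta_0}=Z_{\gamma_1}Z_{\gamma_2}$. For the other order, \eqref{eq:plane} contains the factor $G\ne1$. Hence $Z_0^{\theta_0}$ is not supported on a single extreme ray, and
\[
Z_0^{\theta_0}=\E[\gamma_1]\,\E[\gamma_2].
\]
The symmetric form is degenerate on $P$. By \eqref{eq:hom} and $\{\gamma_1,\gamma_2\}>0$,
\[
0\ge\eu{\gamma_2}{\gamma_1}>\tfrac12(\gamma_1,\gamma_2)=-\sqrt{d_{\gamma_1}d_{\gamma_2}} .
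\]
By \eqref{eq:div}, both $d_{\gamma_1}$ and $d_{\gamma_2}$ divide $\eu{\gamma_2}{\gamma_1}$, so this number is $0$. Thus $\gamma_1,\gamma_2$ carry the forms of an oriented affine diagram of rank two. Its series $Z$ is $Z_0^{\theta_0}$, and $G$ is its nontrivial imaginary factor.

\emph{Step 4: the rank two diagram has type $A_1^{(1)}$.} Put $e=d_{\gamma_1}=d_{\gamma_2}$ and write $\gamma_1+\gamma_2=k\delta$. Then $k\eu\delta{\gamma_1}=e$, so $k=1$ by \eqref{eq:div}. Since $\delta/d\in Q^\vee$, the number $d$ divides $\eu\delta{\gamma_1}=e$. Since $\delta/e=\gamma_1/e+\gamma_2/e\in Q^\vee$, the number $e$ divides $d$. Hence $e=d$. Terasaki's identity of type $A_1^{(1)}$ \cite[\S5.1]{Su}, with $q$ replaced by $v$, now says that
\[
G=\E_v(-vy^\delta)^{-1}\E_v(-v^{-1}y^\delta)^{-1}.
\]
This case cannot occur in type $A_{2\ell}^{(2)}$. There $\delta$ is congruent modulo $2Q$ to a simple root $\alpha_i$ with $d_i=2d$. So \eqref{eq:div} would make $\eu\delta{\gamma_1}=d$ divisible by $2d$.

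\emph{Step 5: the rank two diagram has type $A_2^{(2)}$.} Root lengths then force $\mathfrak g$ to have type $A_{2\ell}^{(2)}$. Call the two roots $\gamma$ and $\gamma'$, and rescale so that $d_\gamma=1$, $d_{\gamma'}=4$ and $v=q^2$. If $2\gamma+\gamma'=k\delta$, then $k\eu\delta{\gamma'}=\pm4$, so again $k=1$. By (S) we may assume that the arrow points to $\gamma'$.

We use the splitting $\E_q(x)=\prod_{k=\pm1,\pm3}\E_{q^4}(q^kx)$, called fission in \cite{Na}. Take the quiver of type $D_4^{(1)}$ with central sink $c$, and replace $q$ by $q^4$. Send its four outer variables to $q^ky^\gamma$ $(k=\pm1,\pm3)$, and send $y^{\alpha_c}$ to $y^{\gamma'}$. This is a homomorphism which takes the series $Z$ of that quiver to $\E[\gamma']\E[\gamma]$. It takes the monomial of the null root $\delta'$ to $z^2$, where $z=y^\delta$. It also respects the factorizations for $\{\delta',\cdot\}$ and $\{\delta,\cdot\}$.

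By the identity of type $D_4^{(1)}$ \cite[\S5.4]{Su}, the middle factor for $\{\delta',\cdot\}$ is $\E[\delta']\prod\E[\alpha_c+\alpha_i+\alpha_j]$. The product runs over the six pairs of outer vertices. Therefore
\[
G=\E_{v^2}(-v^2z^2)^{-1}\,\E_{v^2}(-v^{-2}z^2)^{-1}\,\E_{v^2}(z)\prod_{k=-2}^{2}\E_{v^2}(v^kz).
\]
Now use $\E_{v^2}(vx)\E_{v^2}(v^{-1}x)=\E_v(x)$ and $\E_{v^2}(-x^2)=\E_v(x)\E_v(-x)$. They give $G=\E_v(-vz)^{-1}\E_v(z)\E_v(-v^{-1}z)^{-1}$.
\end{proof}

\begin{proof}[Proof for the oriented cycle]
Since $\{\delta,\cdot\}=0$, the root $\delta$ is always admissible. By the remark above, $Z_\delta$ does not depend on the order. We may assume $d_i=1$, and we use an order in which the roots not involving $\alpha_0$ follow $\delta$.

For such an order, the formula of Beck and Ito (\cite{Ito2}, \cite[\S\S2.3, 2.4]{Su}) reads
\[
\Theta_\delta=\exp\sum_{m\ge1}\sum_{i,j=1}^{\ell}\frac{m(q^{-1}-q)}{[m]_q}\,(C_m^{-1})_{ji}\;I_{i,m}\otimes\Omega I_{j,m}.
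\]
Here $C_m$ is the tridiagonal matrix with diagonal entries $q^m+q^{-m}$ and adjacent entries $(-1)^{m-1}$. The $I_{i,m}$ are defined by
\[
(q-q^{-1})\sum_{m\ge1}I_{i,m}z^m=\log\Bigl(1+(q-q^{-1})\sum_{m\ge1}[\mathcal E_{m\delta-\alpha_i},E_i]_q\,z^m\Bigr).
\]
Each $\mathcal E_{m\delta-\alpha_i}$ has the form $T_wE_j$, where $w\alpha_j=m\delta-\alpha_i$ and every positive root made negative by $w^{-1}$ involves $\alpha_0$.

Choose $\theta$ generic for $w\alpha_j$ with $\theta(w\alpha_k)>0$ for $k\ne j$. Repeated use of \eqref{eq:refl} gives $T_w\Theta_j=\Theta_0^\theta$. Moreover $\theta$ is positive on $\alpha_1,\dots,\alpha_\ell$. We now apply Proposition \ref{prop:affreal}. An arc longer than $n$ has trivial factor. A shorter arc has nontrivial factor exactly when $\theta$ is positive on its proper initial subarcs, or equivalently negative on its proper final subarcs.

Since $\delta-\alpha_i=[i+1,n+i-1]$, it follows that $\pi^+$ kills every $\mathcal E_{m\delta-\alpha_i}$ except $\mathcal E_{\delta-\alpha_1}$. The image of the latter is $ue^{\delta-\alpha_1}/(q-q^{-1})$ with $u\bar u=1$. As $\eu{\delta-\alpha_1}{\alpha_1}=-1$, we obtain (compare \cite[\S6.2]{MT})
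\[
\pi^+I_{1,m}=\frac{(-1)^{m-1}u^m}{m(q-q^{-1})}\,e^{m\delta},\qquad\pi^+I_{i,m}=0\quad(i\ne1).
\]
Finally, $(C_m^{-1})_{11}=[\ell]_{q^m}/[\ell+1]_{q^m}$. Hence
\[
\log Z_\delta=\sum_{m\ge1}\frac{[\ell]_{q^m}}{m\,(q^{(\ell+1)m}-q^{-(\ell+1)m})}\,y^{m\delta},
\]
which is $\log\G(y^\delta)$ by \eqref{eq:E}.
\end{proof}

\section{Examples and the main theorem}\label{sec:5}

\subsection{Acyclic affine quivers}

We put \eqref{eq:main} in closed form for orders which begin with $\{\delta,\cdot\}$. For this we need a second result from \cite{DR}.
\begin{enumerate}
\item[(D2)] There are at most three families $\rho=(\rho_k)_{k\in\Z/p\Z}$ of positive real roots, each with $p\ge2$, with the following properties. The positive real roots in the kernel of $\{\delta,\cdot\}$ are the arcs $\rho_a+\dots+\rho_b$ of length not divisible by $p$. The sum of each family is a multiple of $\delta$. Different families are orthogonal for $\eu\cdot\cdot$, and within a family
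\[
\Bigl\langle\sum x_k\rho_k,\sum x'_k\rho_k\Bigr\rangle=d_{\rho_1}\sum x_k(x'_k-x'_{k-1}).
\]
\end{enumerate}
The $\rho_k$ are the dimension vectors of the simple regular representations in the non-homogeneous tubes. For each family put
\[
R_\rho=\E[\rho_{p-1}]\cdots\E[\rho_1]\cdot\E[\rho_2+\dots+\rho_p]\,\E[\rho_3+\dots+\rho_p]\cdots\E[\rho_p].
\]
This product has $2p-2$ factors.

\begin{thm}\label{thm:closed}
For every acyclic affine quiver,
\begin{equation}\label{eq:closed}
\E[\alpha_\ell]\cdots\E[\alpha_0]=\bigl(\E[\beta_1^+]\E[\beta_2^+]\cdots\bigr)\;\G(y^\delta)\prod_\rho R_\rho\;\bigl(\cdots\E[\beta_2^-]\E[\beta_1^-]\bigr).
\end{equation}
\end{thm}

\begin{proof}
Let $\theta=\{\delta,\cdot\}$. Applying Lemma \ref{lem:acyc}(3) $k$ times gives $Z_-^\theta=Y_k\,\E[\beta_k^-]\cdots\E[\beta_1^-]$. By Proposition \ref{prop:prod} and (D1), the weights of $Y_k$ are sums of roots $\beta_j^-$ with $j>k$. So $Y_k\to1$, and $Z_-^\theta$ is the last bracket in \eqref{eq:closed}. By (S), $Z_+^\theta$ is the first bracket.

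By (D2), the only linear relations among $\delta$ and the $\rho_k$ are those expressing the sum of a family as a multiple of $\delta$. So we can choose $\theta_1$ with $\theta_1(\delta)=0$ such that, in each family, the numbers $\theta_1(\rho_k)/\hgt\rho_k$ are positive and increasing for $1\le k<p$. Take an order beginning with $\theta,\theta_1$. Then $\delta$ is admissible, and it remains to find the admissible real roots $\beta$ with $\theta(\beta)=0$.

A plane $P$ which cuts $\beta$ and has $\theta(P)\ne0$ imposes no condition. To see this, note that $P$ contains some $\beta_k^\pm$, and take $k$ minimal for that sign. After $k-1$ reflections at sinks or at sources, we may assume that this root is $\alpha_i$, with $i$ a sink or a source, and that $P$ still cuts $\beta$. Then $\beta$ is not simple and its support contains $i$, hence also a neighbour of $i$. So $\{\beta,\alpha_i\}$ has the sign of $\{\delta,\alpha_i\}$, as admissibility requires.

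Now consider planes in $\ker\theta$. An arc longer than $p$ is cut by its plane through $\delta$, so it is not admissible. A shorter arc has only one expression as a nonnegative combination of the members of all families. So it is cut only by its splittings into an initial and a final subarc. It is admissible exactly when the initial subarc follows the final one in every splitting.

The form $\theta_1$ is negative on the arcs of length less than $p$ which contain $\rho_p$, and positive on the others. Hence the admissible arcs of a family are
\[
\rho_{p-1}\succ\dots\succ\rho_1\succ\rho_2+\dots+\rho_p\succ\dots\succ\rho_p .
\]
Factors from different families commute with each other and with $y^\delta$. Thus $Z_0^\theta=\G(y^\delta)\prod_\rho R_\rho$.
\end{proof}

The same selection of arcs applies to the oriented cycle, with $\rho_k=\alpha_k$ and $p=\ell+1$. There it gives $Z=\G(y^\delta)R_\rho$.

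The four quivers of \cite{Su} have $0$, $1$, $2$ and $3$ families, all with $p=2$. For them \eqref{eq:closed} gives the identities of \cite[\S5]{Su}, and the substitutions made there give those of \cite{DGS}. In types $D_\ell^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$, the values of $p$ are $(2,2,\ell-2)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$.

\subsection{Type $G_2^{(1)}$}

Take $(d_0,d_1,d_2)=(3,3,1)$ and the orientation $0\to1\to2$. Write $abc$ for $a\alpha_0+b\alpha_1+c\alpha_2$. Then $\delta=123$, $d=3$, and the only family is $(011,112)$. Formula \eqref{eq:closed} becomes
\begin{multline*}
\E[001]\,\E[010]\,\E[100]=(X_0X_1X_2\cdots)\,\E[011]\,\E[112]\\
\times\E_{q^3}(-q^3y^\delta)^{-1}\,\E_{q^3}(-q^{-3}y^\delta)^{-1}\,(\cdots Y_2Y_1Y_0),
\end{multline*}
where
\begin{align*}
X_m&=\E[100+m\delta]\,\E[110+2m\delta]\,\E[111+m\delta]\\
&\qquad\times\E[010+m\delta]\,\E[233+2m\delta]\,\E[122+m\delta],\\
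Y_m&=\E[023+m\delta]\,\E[136+2m\delta]\,\E[012+m\delta]\\
&\qquad\times\E[113+m\delta]\,\E[013+2m\delta]\,\E[001+m\delta].
\end{align*}
The base of $\E[\beta]$ is $q^3$ if the last coordinate of $\beta$ is divisible by $3$, and $q$ otherwise.

\subsection{Conclusion}

Theorems \ref{thm:real}, \ref{thm:iso}, \ref{thm:wild}, \ref{thm:null} and \ref{thm:closed}, together with Proposition \ref{prop:affreal}, give the following.

\begin{mainthm}\label{thm:main}
Let $\mathfrak g$ be an indecomposable symmetrizable Kac--Moody algebra. Fix any orientation $B$ and any convex order, and let $Z=\prod^\succ_{\alpha\in\Phi}Z_\alpha$ be the projected product formula for the quasi-universal R-matrix.
\begin{enumerate}
\item If $(\alpha,\alpha)\ge0$, then $Z_\alpha=1$ or $Z_\alpha=\E[\alpha]$.
\item If $\mathfrak g$ is affine, then $Z_\alpha=\E[\alpha]$ exactly when $\alpha$ is admissible. Hence the ordered product of the $\E[\alpha]$ over the admissible roots does not depend on the convex order. For acyclic $B$, the identities \eqref{eq:main} and \eqref{eq:closed} hold.
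\item If $B$ is acyclic and $(\alpha,\alpha)<0$, then $Z_\alpha$ is either $1$ or not a finite product of quantum dilogarithms. In every indefinite type, the second alternative occurs for some root and some convex order.
\end{enumerate}
\end{mainthm}

\end{document}
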